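\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\rn}{\sqrt n}
\newcommand{\om}{\omega}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{The price of the Bernstein--von Mises property\\ for linear functionals of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether a prior on densities on $[0,1]^d$ can adapt to the smoothness of the density and also satisfy the Bernstein--von Mises theorem for every linear functional of H\"older regularity $s$. We prove that this is possible if and only if $s>d/2$. The negative part holds for arbitrary priors. If $s\le d/2$ and the theorem is valid at all positive $\beta$-H\"older densities, then the Kullback--Leibler rate of the posterior is no better than $n^{-1+d/(2\beta+2s)}$, even at some analytic densities. When $\beta+s<d/2$, these densities lie outside the Kullback--Leibler support of the prior. The exponent is attained in dimension one, and for a range of parameters in every dimension. For $d/4<s\le d/2$ the obstruction is specific to posterior distributions: we construct an estimator that is efficient for all these functionals and does adapt.
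\end{abstract}

\section{Introduction}

A posterior distribution has the Bernstein--von Mises property for a parameter when it is asymptotically Gaussian, centred at an efficient estimator and with the efficient variance. Credible intervals are then asymptotic confidence intervals of optimal length. The property is particularly attractive in nonparametric models, where one posterior yields intervals for all functionals of the unknown distribution, including those that nobody had in mind when the prior was chosen. The Dirichlet process has it for every bounded linear functional \cite{Lo}, but it is carried by discrete distributions. Priors on densities are usually chosen for another quality, namely that their posterior concentrates at a rate which adapts to the smoothness of the truth. One would like to have both.

The property can fail in infinite dimension \cite{F99}. For linear functionals of a density, Rivoirard and Rousseau \cite{RR} gave general sufficient conditions and applied them to exponential families of growing dimension. They obtained the property for a deterministic dimension that undersmooths the density. They also showed by a counter-example that it can be lost when the dimension is random, which is the choice that makes their posterior adaptive. Castillo and Rousseau \cite{CR} extended the theory and identified a no-bias condition as its main requirement. In white noise, Castillo and Nickl \cite{CN} covered all linear functionals of smoothness above $1/2$, and Ray \cite{Ray} did so for adaptive priors. More recent work removes the bias through corrections designed for a given functional \cite{YFHR,Rosa}. The dependence of the prior on the target of inference is discussed among the open problems in \cite[Section 6.4]{Mal}.

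The counter-examples of \cite{RR,CR} concern particular priors, so they leave open whether a better prior would remove the conflict. The closest general results deal with the class of \emph{all} bounded functionals. Bickel and Ritov \cite{BR} showed that a rate-optimal estimator cannot have their plug-in property for so large a class, while it can for smaller ones (see also \cite{GN}). Ritov, Bickel, Gamst and Kleijn \cite{RBGK} argued that in white noise a single prior must miss the rate $n^{-1/2}$ for some bounded linear functional. To our knowledge, neither the regularity at which the conflict starts for arbitrary priors, nor its cost in terms of rates, has been determined.

In this paper we address both questions for functionals of regularity $s$ and densities of regularity $\beta$ in dimension $d$. Our main result is that, when $s\le d/2$, the Bernstein--von Mises property forces \emph{every} prior to undersmooth, and to do so even at very smooth densities. The prior mass condition of Schwartz \cite{Sch} and of Ghosal, Ghosh and van der Vaart \cite{GGV} fails below an explicit rate, and the posterior does not beat this rate. We then construct priors showing that the threshold $d/2$ is exact, and that the exponent of the rate is exact when $d=1$. Finally we show that for $s>d/4$ a simple frequentist estimator is free of this limitation.

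\subsection{Notations and aim}

We observe $X^n=(X_1,\dots,X_n)$, independent with a common density on $[0,1]^d$. For densities $f,f_0,g$ we write $F(\psi),F_0(\psi),G(\psi)$ for the corresponding integrals of $\psi$, and $P_n$ is the empirical measure. We set
$$K(f,g)=\int f\log(f/g),\qquad h^2(f,g)=\int(\sqrt f-\sqrt g)^2 .$$
A prior is the law of a random density $g$, with $g(x)$ jointly measurable. We write $\Pi_n$ when it may depend on $n$, and we call it \emph{fixed} otherwise. The posterior $\Pi_n(\cdot|X^n)$ is given by Bayes' formula, and is set equal to the prior if the marginal likelihood vanishes.

For $t>0$, $\CC^t$ is the H\"older--Zygmund space on the cube, with norm
$$\|\psi\|_{\CC^t}=\|\psi\|_\infty+\sup_{x,u}|u|^{-t}|D_u^m\psi(x)|,\qquad m=\lfloor t\rfloor+1,$$
where $D^m_u$ is the $m$th difference with step $u$. It is the usual H\"older space when $t$ is not an integer. It is an algebra, and it contains the logarithms of its positive elements \cite{RS}. For $R>1$ let
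$$\HH_\beta(R)=\{f\text{ density}:\ \|f\|_{\CC^\beta}\le R,\ f\ge1/R\}.$$
We equip this set with the uniform distance, for which it is complete. An element is \emph{inner} if both inequalities are strict. We denote by $\mathcal P$ the set of densities whose logarithm is a polynomial.

The \emph{Bernstein--von Mises property holds at $(f,\psi)$} if the posterior law of $\rn\,(G(\psi)-P_n(\psi))$ converges weakly to $\mathcal N(0,\Var_f\psi)$, in $\Pp_f$-probability. Our aim is to find how fast $K(f_0,g)$ can go to zero under a posterior that has this property for every $\psi\in\CC^s$ and every positive $f\in\CC^\beta$.

\subsection{Organization of the paper}

Section \ref{sec:lower} contains the lower bound for arbitrary priors. In Section \ref{sec:exp} we study two priors built on exponential families, first their rates and then their Bernstein--von Mises properties. Section \ref{sec:est} gives the comparison with frequentist estimation. All proofs are in Section \ref{sec:proofs}.

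\section{Bernstein--von Mises property and prior mass}\label{sec:lower}

\subsection{Some heuristics}

Perturb a smooth density $f_0$ by $N$ disjoint bumps with unknown amplitudes of order $a\approx N^{-\beta/d}$. The same pattern of bumps, with height $N^{-s/d}$, defines a functional in $\CC^s$, and the perturbation moves this functional by $N^{-(\beta+s)/d}$. This exceeds $n^{-1/2}$ up to $N\approx n^{d/(2\beta+2s)}$. So a posterior draw has to be correlated with the pattern. Alignments of this kind underlie the counter-examples of \cite{RoRi} and \cite{RR}.

When $s<d/2$, the signal-to-noise ratio $na^2/N$ of each bump is small. A draw can then be sufficiently correlated with the pattern only by reproducing the noise, which puts it at squared distance $N/n$ from $f_0$. Up to this point the argument applies to any estimator.

Now write the perturbed density as a mixture of $f_0$ and of a density with a larger perturbation. The observations from the component $f_0$ say nothing about the pattern, so the direction in which the draw has to move is determined by the other observations. The former then act as an independent validation sample, and they reduce the likelihood of such draws by a factor $e^{-cN}$. Densities close to $f_0$ lose only a factor $e^{-Cna^2}$. Bayes' formula can therefore prefer the noisy draws only if the prior mass near $f_0$ is at most of order $e^{-cN}$.

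\subsection{A lower bound for arbitrary priors}

Fix $\beta>0$ and $0<s\le d/2$. We consider two assumptions on a sequence of priors $\Pi_n$.
\begin{itemize}
\item[(A1)] The Bernstein--von Mises property holds at $(f,\psi)$ for every positive density $f\in\CC^\beta$ and every $\psi\in\CC^s$. In this case we set $\rho=1/2$.
\item[(A2)] For some $\rho$ with $\frac{\beta+s}{2\beta+d}<\rho\le\frac12$, and for every such pair $(f,\psi)$,
$$\lim_{M\to\infty}\limsup_{n\to\infty}\E_f\,\Pi_n\big(|G(\psi)-F(\psi)|>Mn^{-\rho}\,\big|\,X^n\big)=0 .$$
\end{itemize}
No uniformity in $f$ or $\psi$ is required. When $s<d/2$, (A1) implies (A2) with $\rho=1/2$. When $s=d/2$, only (A1) is relevant.

\begin{thm}\label{th:main}
Assume (A1) or (A2). Let $\theta=\rho d/(\beta+s)$, suppose that $\theta\ne1$, and set
$$D_n=n^{\min(\theta,1)} .$$
For all $R>1$ and $\varepsilon\in(0,1)$ there is a dense open subset $U$ of $\HH_\beta(R)$ with the following property. For every inner $f_0\in U$ there is $c>0$ such that, for all large $n$,
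\begin{equation}\label{eq:mass}
\Pi_n\big(K(f_0,g)\le cD_n/n\big)\le e^{-cD_n},
\end{equation}
and, if the prior $\Pi_n=\Pi$ is fixed,
\begin{equation}\label{eq:post}
\Pp_{f_0}\Big[\Pi\big(K(f_0,g)\le cD_n/n\,\big|\,X^n\big)\le e^{-cD_n}\Big]\ge1-\varepsilon .
\end{equation}
The inner elements of $U\cap\mathcal P$ are dense in $\HH_\beta(R)$.
\end{thm}

The bound $D_n/n$ does not involve the smoothness of $f_0$. It is dictated by the roughest densities at which inference on the functionals is required to be valid. It equals the minimax rate $n^{-2\beta/(2\beta+d)}$ of $\CC^\beta$ when $s=d/2$, and it is polynomially larger when $s<d/2$. If $\theta=1$, one can lower $\rho$ slightly and obtain the result with any exponent smaller than 1.

\begin{corollary}\label{cor}
Let $\Pi$ be any fixed prior on densities and let $\beta>0$.
\begin{itemize}
\item[(i)] Suppose that at every $f_0\in\mathcal P$ the posterior concentrates on $\{K(f_0,g)\le\epsilon_n^2\}$ for some $\epsilon_n=o(n^{-\beta/(2\beta+d)})$. Then the Bernstein--von Mises property fails for some positive $f\in\CC^\beta$ and some $\psi\in\CC^{d/2}$. Moreover, for every $0<s<d/2$ and $\rho>(\beta+s)/(2\beta+d)$, there are a positive $f\in\CC^\beta$ and $\psi\in\CC^s$ such that the posterior of $G(\psi)$ does not concentrate at the rate $n^{-\rho}$.
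\item[(ii)] Suppose only that $\Pi(K(f_0,g)\le\delta)>0$ for all $f_0\in\mathcal P$ and $\delta>0$. Then the last conclusion of (i) holds whenever $\beta+s<d/2$ and $\rho>(\beta+s)/d$.
\end{itemize}
\end{corollary}

Part (i) applies to every prior that attains the minimax Kullback--Leibler rate, up to logarithms, for some smoothness larger than $\beta$. Part (ii) shows that no prior satisfying Schwartz's condition on $\mathcal P$ shares the property of the Dirichlet process recalled in the introduction. The sample mean, in comparison, has rate $n^{-1/2}$ in all these cases.

\begin{remark}
The theorem is about the Kullback--Leibler divergence. One has
$$K(f_0,g)\le Ch^2(f_0,g)\big(1+\log\|f_0/g\|_\infty\big).$$
So \eqref{eq:post} also bounds the Hellinger rate from below, up to a factor $n^{o(1)}$, whenever the posterior concentrates on densities bounded below by $\exp(-n^{o(1)})$. We claim no Hellinger bound without such a condition.
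\end{remark}

\begin{remark}
The obstruction comes from the size of the class $\CC^s$. The theorem does not exclude a prior that is adaptive and valid for one given functional, or for a small class such as the values of the distribution function.
\end{remark}

\section{Bernstein--von Mises theorems under infinite dimensional exponential families}\label{sec:exp}

We now turn to the sharpness of Theorem \ref{th:main}. Our priors are modifications of the randomly truncated exponential families of \cite{RR}.

\subsection{Orthonormal bases}

Fix an integer $r\ge1$. Let $V_l$ be the space of functions that are polynomials of degree less than $r$ on each cell of the partition of $[0,1]^d$ into cubes of side $2^{-l}$. Let $Q_l$ be the orthogonal projection of $L_2$ on $V_l$, and set $\Delta_l=Q_l-Q_{l-1}$, with $V_{-1}=\{0\}$. The range of $\Delta_l$ has an orthonormal basis $(\phi_{lk})_k$ of $O(2^{ld})$ functions such that $\|\sum_k|\phi_{lk}|\|_\infty\le C2^{ld/2}$. For $l\geq1$ it is obtained by rescaling a basis of the range of $\Delta_1$ to each cube of side $2^{-l+1}$. The $Q_l$ are uniformly bounded on $L_1$ and $L_\infty$, and Whitney's inequality (see \cite{DP}) gives
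\begin{equation}\label{eq:approx}
\|w-Q_lw\|_\infty\le C2^{-lt}\|w\|_{\CC^t},\qquad 0<t<r .
\end{equation}

Let $\chi$ be the multiple of $(I-Q_0)\mathbf 1_{\{x_1>1/2\}}$ with $\|\chi\|_\infty=1$. Let $\chi_j$ be the function obtained by placing a rescaled copy of $\chi$, of the same height, on each dyadic cube of side $2^{-j^2}$. It is orthogonal to $V_{j^2}$, hence to $V_j$.

\subsection{Posterior rates}

\begin{defin}\label{def}
Let $J$ have law $\pi_j\propto\exp(-j2^{jd})$, $j\ge0$. Let $\xi_{lk},\zeta_{lk}$ have density $e^{-|x|}/2$, all variables being independent. The prior is the law of
$$g=\frac{e^W}{\int e^W},\qquad W=\sum_{l\le J}\sum_k\xi_{lk}\phi_{lk}+Z,$$
where $Z$ is one of the following.

\medskip\noindent{\bf [Case (A)]} $Z=\sum_{l\ge0}2^{-l^2}\sum_k\zeta_{lk}\phi_{lk}$, and $r>d/2$.

\medskip\noindent{\bf [Case (U)]} We are given $\beta,s>0$ with $s\le d/2<\beta+s$ and $\max(\beta,s)<r$, and
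$$Z=\delta_J\chi_J,\qquad\delta_j=\min\big(1,(j+1)2^{-j(\beta+s-d/2)}\big).$$
\end{defin}

Both priors are fixed. In the adaptive case (A), the term $Z$ keeps a growing number of low levels free whatever the value of $J$. It plays the role of the levels that are always fitted in the $n$-dependent prior of \cite{Ray}. In the undersmoothing case (U), each model is deliberately misspecified by an oscillation that is too fast to affect the functionals. The likelihood then rejects small values of $J$ as $n$ grows.

\begin{thm}\label{th:rate}
Let $f_0\in\CC^\beta$ be a positive density, where in case (A) $\beta\in(0,r)$ is arbitrary. Set
$$\epsilon_n^2=\Big(\frac{\log n}n\Big)^{\frac{2\beta}{2\beta+d}}\ \text{ in case (A)},\qquad
\epsilon_n^2=(n\log n)^{\frac d{2\beta+2s}}\,\frac{\log n}n\ \text{ in case (U)}.$$
Then, for some $C>0$, we have $\Pi(K(f_0,g)\le C\epsilon_n^2)\ge e^{-Cn\epsilon_n^2}$ for large $n$, and
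$$\Pi\big(K(f_0,g)\le C\epsilon_n^2\,\big|\,X^n\big)\to1\quad\text{in $\Pp_{f_0}$-probability}.$$
\end{thm}

\subsection{Bernstein--von Mises under these priors}

\begin{thm}\label{th:bvm}
In case (A), the Bernstein--von Mises property holds at $(f_0,\psi)$ for every density $f_0$ and every $\psi\in\bigcup_{s>d/2}\CC^s$.

In case (U), assumption (A1) holds if $r=1$ or if $\beta+2s>d$.
\end{thm}

Let $0<\beta<\beta'$. By Corollary \ref{cor} and case (A), a fixed prior can have the Bernstein--von Mises property for all positive $f\in\CC^\beta$ and all $\psi\in\CC^s$, together with the minimax rate on $\CC^{\beta'}$ up to logarithms, \emph{if and only if $s>d/2$}.

Case (U) shows that the exponent $d/(2\beta+2s)$ in \eqref{eq:mass} and \eqref{eq:post} is attained when $\max(\beta,s)<1$ and when $\beta+2s>d$. For $d=1$, the setting of \cite{RR}, these two ranges cover all $s\le1/2<\beta+s$. For $d\ge2$ we do not know whether a prior attains it in the remaining cases.

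\subsection{An example: an estimator that no fixed prior can match}\label{sec:est}

Let $d/4<s\le d/2$ and $r>s$. Set $J_n=\lfloor\frac12\sqrt{\log_2n}\rfloor$, $t_l=2^{2ls}/(nl^4)$, and
$$T_l=\frac1{n(n-1)}\sum_{i\ne i'}\sum_k\phi_{lk}(X_i)\phi_{lk}(X_{i'}).$$
These are the usual statistics of goodness-of-fit testing \cite{FL}. Let $\hat L$ be the largest $l>J_n$ with $T_l>t_l$, or $J_n$ if there is none. It is finite almost surely, since $T_l=0$ once the observations lie in distinct cells. Let
$$\tilde f_n=\sum_{l\le\hat L}\sum_kP_n(\phi_{lk})\phi_{lk}.$$
We take $\hat f_n=\tilde f_n$ if $\tilde f_n\ge0$. Otherwise $\hat f_n$ is the histogram on cubes of side $2^{-n}$. In both cases $\hat f_n$ is a density.

\begin{thm}\label{th:est}
\begin{itemize}
\item[(i)] For every bounded density $f_0$ and every $\psi\in\CC^s$, we have $\int\psi\hat f_n=P_n(\psi)+o_P(n^{-1/2})$.
\item[(ii)] For every $\beta\in(d/2-s,r)$ and every positive density $f_0\in\CC^\beta$,
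$$K(f_0,\hat f_n)=O_P\big(n^{-1}(n\log^4n)^{d/(2\beta+2s)}\big).$$
\item[(iii)] Let $0<s<d/2<\beta+s$. Let $g_n$ be any estimator which is a density and satisfies $\int\psi g_n-F(\psi)=O_P(n^{-1/2})$ for all $\psi\in\CC^s$ and all positive $f\in\CC^\beta$. Then for every $R>1$ there is $c>0$ such that
$$\liminf_n\sup_{f\in\HH_\beta(R)}\Pp_f\big[h^2(f,g_n)\ge cn^{-1+d/(2\beta+2s)}\big]\ge1/2 .$$
\end{itemize}
\end{thm}

By (iii), every method has to undersmooth in the worst case. But $\hat f_n$ pays only the price that corresponds to the true smoothness of $f_0$. It is efficient at all bounded densities, and its rate on $\mathcal P$ is as close to $1/n$ as we wish if $r$ is large. In contrast, suppose that a fixed prior has the Bernstein--von Mises property for the same functionals at all positive H\"older densities. By Theorem \ref{th:main}, no polynomial Kullback--Leibler rate is valid on all of $\mathcal P$. If $s<d/2$, its posterior is even inconsistent in this divergence at some elements of $\mathcal P$.

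\section{Proofs}\label{sec:proofs}

The letter $C$ denotes constants that do not depend on $n$. We set $\Lambda(x)=e^x-1-x$, so that $K(f,g)=F(\Lambda(\log(g/f)))$ for positive $f$. The function $\Lambda$ is of order $x^2$ near 0, of order $|x|$ at $-\infty$ and of order $e^x$ at $+\infty$. Hence
\begin{equation}\label{eq:Lambda}
|x|\le C\big(\Lambda(x)^{1/2}+\Lambda(x)\big),\qquad\Lambda(x+y)\le C(\Lambda(x)+y^2)\quad\text{for }|y|\le1 .
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection{Preliminary lemma}

The following facts are known. The first is Gr\"unbaum's inequality. The second is Le Cam's bound for convex alternatives, which we prove in the manner of \cite{Wal}.

\begin{lemma}\label{lem:prelim}
\begin{itemize}
\item[(a)] If a real random variable $S$ has a log-concave law, then $\Pp(S\le\E S)\ge1/e$.
\item[(b)] Let $A=\{g:G(q)\ge\tau\}$ with $q$ bounded, and suppose that $h^2(f_0,g)\ge\delta$ on $A$. If $\nu$ is a finite measure on $A$ and the $Y_i$ are independent with density $f_0$, then
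$$\E\Big(\int\prod_{i\le k}\frac g{f_0}(Y_i)\,d\nu(g)\Big)^{1/2}\le e^{-k\delta/2}\nu(A)^{1/2}.$$
\item[(c)] Let the $X_i$ be independent with densities $f_i$, and suppose that $\sum_iK(f_i,g)\le x$ for all $g\in B$. Then, with probability at least $1-p$,
$$\int_B\prod_i\frac g{f_i}(X_i)\,d\Pi(g)\ge\Pi(B)e^{-(x+1)/p}.$$
\end{itemize}
\end{lemma}

\begin{proof}
For (a), see \cite[Lemma 5.4]{LV}. For (b) with $k=1$, the barycentre $\bar g$ of $\nu$ belongs to $A$, and the left side equals $\nu(A)^{1/2}(1-h^2(f_0,\bar g)/2)$. The general case follows by induction, replacing $\nu$ by $(g/f_0)(Y_1)\,\nu$. For (c), let $\ell(g)=\sum_i\log(f_i/g)(X_i)$. Since $\E\ell(g)_-\le\E e^{-\ell(g)}\le1$, we have $\E\ell(g)_+\le x+1$ on $B$. Now apply Jensen's inequality to $\Pi(\cdot|B)$, and then Markov's inequality.
\end{proof}

\subsubsection{The bound at one resolution level}

Fix two nonzero smooth functions $b^+,b^-$ with values in $[0,1]$ and with disjoint compact supports in $(0,1)^d$. Let $b^\pm_{lk}$, for $k\le N=2^{ld}$, be their copies of the same height on the dyadic cubes of side $2^{-l}$. Let $f_0$ be a density with $1/R\le f_0\le R$. Choose $\alpha_k^\pm\in(0,1]$, the larger of the two being 1, so that $b_k=\alpha_k^+b^+_{lk}-\alpha_k^-b^-_{lk}$ satisfies $F_0(b_k)=0$. Then $|b_k|\le1$ and
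$$\kappa/N\le F_0(b_k^2)\le R/N$$
for some $\kappa=\kappa(R,d)>0$. For $\om\in[-1,1]^N$ and $0<a\le1/2$, set
$$\varphi_\om=\sum_k\om_kb_k,\qquad f_\om=f_0\,(1+a\varphi_\om/4),\qquad\tau=\kappa a/32 .$$

\begin{prop}\label{prop}
Let $0<p<1/20$ and $\theta>0$, $\theta\ne1$. There are $\eta,c>0$, depending only on $p,R,d,\theta$, such that the following holds. Let $N\asymp n^\theta$, $D=\min(N,n)$, $a=a_n\to0$ and $na^2\le\eta D$. Suppose that for large $n$
\begin{equation}\label{eq:hyp}
\sup_\om\ \E_{f_\om}\Pi_n\big(|G(\varphi_\om)-F_\om(\varphi_\om)|>\tau\,\big|\,X^n\big)\le p .
\end{equation}
Then, with $B=\{g:K(f_0,g)\le cD/n\}$ and $n'=\lfloor n/2\rfloor$, we have for large $n$
$$\Pi_n(B)\le e^{-cD},\qquad\Pp_{f_0}\big[\Pi_n(B|X^{n'})>e^{-cD}\big]\le20p .$$
\end{prop}

\begin{proof}
Let $\om$ be uniform on $[-1,1]^N$, and let $e_1,\dots,e_n$ be independent Bernoulli$(1/4)$ labels. Given these, let the $X_i$ be independent with densities
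$$f_i=f_0\,(1+e_ia\varphi_\om).$$
Given $\om$ alone, $X^n$ is then a sample from $f_\om$. Finally, draw $g$ from $\Pi_n(\cdot|X^n)$.

Let $\mathcal G$ be the $\sigma$-field generated by the labels and by the observations with label 1. The conditional law of $\om$ given the labels, $X^n$ and $g$ has density proportional to
$$\prod_{i:\,e_i=1}\big(1+a\varphi_\om(X_i)\big).$$
This law is $\mathcal G$-measurable and log-concave. It is also a product over $k$, because the $b_k$ have disjoint supports. Let $\bar\om$ be its mean and set
$$q=\varphi_{\bar\om},\qquad A=\{g:G(q)\ge\tau\}.$$
Thus the half-space $A$ does not depend on the observations with label 0.

\medskip\noindent\emph{Step 1: the posterior charges $A$.}
With probability tending to one, $\sum_k\om_k^2\ge N/4$, and then
$$F_\om(\varphi_\om)=\frac a4\sum_k\om_k^2F_0(b_k^2)\ge2\tau .$$
So \eqref{eq:hyp} gives $\Pp(G(\varphi_\om)<\tau)\le2p$ for large $n$. Given the labels, $X^n$ and $g$, the variable $G(\varphi_\om)$ is linear in $\om$. It is therefore log-concave, with mean $G(q)$. By Lemma \ref{lem:prelim}(a), $\Pp(G(\varphi_\om)<\tau)\ge e^{-1}\Pp(G(q)<\tau)$. Hence
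\begin{equation}\label{eq:step1}
\Pp(g\notin A)\le6p,\qquad\Pp\big[\Pi_n(A|X^n)<1/2\big]\le12p .
\end{equation}

\noindent\emph{Step 2: $A$ is far from $f_0$.}
We apply Pinsker's inequality to each coordinate and use the product structure. This bounds $\E\sum_k\bar\om_k^2$ by twice the mutual information between $\om$ and $\mathcal G$. The information is at most $(n/4)\sup_\om K(f_0(1+a\varphi_\om),f_0)\le na^2/4$. So, with probability at least $1-p$,
$$F_0(q^2)\le\frac{Rna^2}{pN}.$$

Let $n_k$ be the number of observations with label 1 in the $k$th cube. The conditional log-density of $\om_k$ is $2an_k$-Lipschitz on $[-1,1]$, whence $|\bar\om_k|\le\tanh(2an_k)\le2an_k$. Each cube has probability at most $R/N$, so $\Pp(n_k\ge x)\le(eRn/(Nx))^x$. If $\theta<1$ we take $x=e^2Rn/N$, and if $\theta>1$ we take a fixed integer $x>\theta/(\theta-1)$. A union bound shows that, with probability tending to one, $\|q\|_\infty\le Can/D$, where $C=C(R,\theta)$.

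We have $F_0(q)=0$ and $g-f_0=(\sqrt g-\sqrt{f_0})^2+2\sqrt{f_0}(\sqrt g-\sqrt{f_0})$. So every $g\in A$ satisfies
$$\tau\le h^2(f_0,g)\|q\|_\infty+2h(f_0,g)F_0(q^2)^{1/2}.$$
One of the two terms is at least $\tau/2$. Therefore, on a $\mathcal G$-measurable event of probability at least $1-p-o(1)$,
\begin{equation}\label{eq:step2}
h^2(f_0,g)\ge c_1D/n\qquad\text{for all }g\in A,
\end{equation}
where $c_1>0$ depends only on $p,R,d,\theta$.

\medskip\noindent\emph{Step 3: the integrated likelihood of $A$ is small.}
With probability tending to one, at least $n'+n/8$ labels equal 0. On this event, let $Y$ consist of the first $n'$ observations with label 0. Outside it, let $Y$ be an auxiliary sample from $f_0$. Then $Y$ is a sample of size $n'$ from $f_0$. Factor
$$\LL(g)=\prod_{i\le n}\frac g{f_i}(X_i)=\LL_Y(g)\,\LL_1(g)\,\LL_0(g)$$
according to $Y$, the observations with label 1, and the remaining observations with label 0. Put $m(Y)=\int\LL_Y\,d\Pi_n$.

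Given $(\om,\mathcal G,Y)$, the set $A$ is fixed and $\LL_0$ involves at least $n/8$ independent observations from $f_0$. On the event \eqref{eq:step2}, Lemma \ref{lem:prelim}(b) gives
$$\E\Big[\Big(\int_A\LL\,d\Pi_n\Big)^{1/2}\,\Big|\,\om,\mathcal G,Y\Big]\le e^{-c_1D/16}\Big(\int\LL_Y\LL_1\,d\Pi_n\Big)^{1/2}.$$
Given $\om$, the labels and $Y$, the last integral has expectation $m(Y)$. We apply Markov's inequality twice. Outside a further event of probability $2p$,
\begin{equation}\label{eq:step3}
\int_A\LL\,d\Pi_n\le p^{-3}e^{-c_1D/8}\,m(Y).
\end{equation}

\noindent\emph{Step 4: comparison with $B$.}
If $\Pi_n(B)=0$ there is nothing to prove. Otherwise all marginal likelihoods are positive almost surely. By \eqref{eq:Lambda}, $K(f_i,g)\le C(K(f_0,g)+a^2)$ with an absolute constant $C$. By Lemma \ref{lem:prelim}(c), outside an event of probability $p$,
$$\int\LL\,d\Pi_n\ge\Pi_n(B)\exp\big(-\{C(c+\eta)D+1\}/p\big).$$
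Choose $c\le c_1/20$ and $\eta$ so that $C(c+\eta)/p\le c_1/50$. The denominator of $\LL$ does not depend on $g$, so that
$$\Pi_n(A|X^n)=\frac{\int_A\LL\,d\Pi_n}{\int\LL\,d\Pi_n}.$$
With \eqref{eq:step1} and \eqref{eq:step3} we conclude that, for large $n$ and with probability at least $1-17p$,
\begin{equation}\label{eq:key}
\Pi_n(B)\le e^{-c_1D/10}\,m(Y).
\end{equation}
Since $m(Y)\le1/p$ with probability at least $1-p$, the first claim follows. Likewise $\int_B\LL_Y\,d\Pi_n\le\Pi_n(B)/p$ with probability at least $1-p$. Dividing by $m(Y)$ and using \eqref{eq:key} gives $\Pi_n(B|Y)\le p^{-1}e^{-c_1D/10}$ with probability at least $1-18p$, which proves the second claim.
\end{proof}

\subsubsection{End of the proof}\label{sec:baire}

We deduce \eqref{eq:hyp} from the pointwise assumptions by a category argument, a device used in Bayesian asymptotics since \cite{F65}. Let $p=\varepsilon/20$ and let $\eta$ be given by Proposition \ref{prop}.

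For an integer $l_0$, let $\mathcal Y$ be the set of arrays $y=(y^\pm_{lk})_{l\ge l_0,\,k}$ with entries in $[-1,1]$. It is compact and metrizable in the product topology. Set
$$\psi_y=\sum_{l\ge l_0}2^{-ls}\sum_k\big(y^+_{lk}b^+_{lk}+y^-_{lk}b^-_{lk}\big).$$
The $m$th differences with step $u$ of the term of level $l$ are bounded by $C2^{-ls}\min(1,(2^l|u|)^m)$. Summing over $l$ shows that $\psi_y\in\CC^s$. Moreover $\|\psi_y\|_\infty\le C2^{-l_0s}$, and $y\mapsto\psi_y$ is continuous for the uniform norm.

Let $E(n_0,M)$ be the set of $(f,y)\in\HH_\beta(R)\times\mathcal Y$ such that
$$\E_f\Pi_n\big(|G(\psi_y)-F(\psi_y)|>Mn^{-\rho}\,\big|\,X^n\big)\le p/2\qquad\text{for all }n\ge n_0 .$$
It is closed, by Fatou's lemma. If $s<d/2$, we take $l_0=0$, and by (A2) the sets $E(n_0,n_0)$ cover the product space. If $s=d/2$, we fix $M=\kappa\sqrt\eta/64$. By (A1) and Chebyshev's inequality, the upper limit of the above expectation is at most $8\|\psi_y\|^2_\infty/M^2$. This is less than $p/2$ if $l_0$ is large, and then the sets $E(n_0,M)$ cover the product space.

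In both cases, by Baire's theorem, the union of the interiors of these sets is dense. We let $U$ be its projection on $\HH_\beta(R)$, which is open and dense.

Let $f_0\in U$ be inner. There are a neighbourhood $V$ of $f_0$, an array $y^*$ and a level $l_1\geq l_0$ such that one of our sets $E(n_0,M)$ contains every $(f,y)$ with $f\in V$ and $y=y^*$ at all levels below $l_1$. Since $\|f_0\varphi_\om\|_{\CC^\beta}\le C2^{l\beta}$, there is $\mu=\mu(f_0)>0$ such that all $f_\om$ belong to $\HH_\beta(R)$ when $a\le\mu2^{-l\beta}$. They belong to $V$ if, in addition, $l$ is large. For $l\ge l_1$, the function $2^{-ls}\varphi_\om$ is the difference of two functions $\psi_y$ with $y$ as above. Hence \eqref{eq:hyp} holds for large $n$, provided that $l\to\infty$ and
\begin{equation}\label{eq:choice}
a\le\mu2^{-l\beta},\qquad2Mn^{-\rho}2^{ls}\le\kappa a/32 .
\end{equation}

If $s<d/2$, take $a=\mu2^{-l\beta}$ and the largest $l$ satisfying \eqref{eq:choice}. Then $N\asymp n^\theta$ and $na^2\asymp n^{1-2\rho\beta/(\beta+s)}$. The latter is $o(D)$, because $\rho>(\beta+s)/(2\beta+d)$.

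If $s=d/2$, take $a=(\eta N/n)^{1/2}$ and the largest $l$ with $a\le\mu2^{-l\beta}$. Then $N\asymp n^{d/(2\beta+d)}=n^\theta$ and $na^2=\eta D$. The second condition in \eqref{eq:choice} holds by the choice of $M$.

Proposition \ref{prop} now gives \eqref{eq:mass}. For a fixed prior, applying it at sample size $2n$ gives \eqref{eq:post}.

It remains to see that the inner elements of $\mathcal P$ are dense in $\HH_\beta(R)$. Given $f\in\HH_\beta(R)$, compose it with a slight contraction of the cube towards its centre, and then mollify. This does not increase the norm or decrease the minimum. Mix the result with the constant 1 and normalize. If the contraction is slight enough compared with the weight of the constant, we obtain a smooth inner density close to $f$. Finally, approximate its logarithm by a polynomial, together with the derivatives up to order $\lfloor\beta\rfloor+1$, and normalize again. \qed

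\subsubsection{Proof of Corollary \ref{cor}}

We may lower $\rho$, so we assume $\rho\le1/2$ and $\theta\ne1$. If a conclusion of (i) were false, Theorem \ref{th:main} would apply with $\theta\ge d/(2\beta+d)$. Then \eqref{eq:post} would contradict the assumed rate at some $f_0\in\mathcal P$. In (ii) we have $\theta>1$, so \eqref{eq:mass} would give $\Pi(K(f_0,g)\le c)\le e^{-cn}$ for all large $n$. This mass would then be zero. \qed

\subsection{Proof of Theorem \ref{th:rate}}

\subsubsection{Preliminary lemma}

\begin{lemma}\label{lem:two}
Let $H_l=2^{ld}(l+\log n)$.
\begin{itemize}
\item[(a)] If $-1\le j<l$ and $u\in V_l$ is orthogonal to $V_j$, then
$$\Pp\Big(\Big\|\sum_{j<i\le l}\sum_k\xi_{ik}\phi_{ik}-u\Big\|_\infty\le\frac1n\Big)\ge\exp\big(-CH_l-C2^{ld/2}\|u\|_2\big).$$
\item[(b)] If $f_0$ is bounded and $2^{Ld}\log n\le n$, then with probability tending to one
$$|(P_n-F_0)(v)|\le C\,(2^{Ld}\log n/n)^{1/2}\,\|v\|_1\qquad\text{for all }v\in V_L .$$
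\end{itemize}
\end{lemma}

\begin{proof}
For (a), it suffices that each of the $O(2^{ld})$ coefficients be within $2^{-ld/2}/(Cn)$ of the corresponding coefficient of $u$. The $\ell_1$-norm of the coefficients of $u$ is at most $C2^{ld/2}\|u\|_2$, and the bound follows from the form of the Laplace density.

For (b), let $(v_k)$ be an orthonormal basis of $V_L$ obtained by rescaling one of $V_0$ to each cell. Bernstein's inequality gives $\max_k|(P_n-F_0)(v_k)|\le C(\log n/n)^{1/2}$ with probability tending to one. Moreover $\sum_k|\int vv_k|\le C2^{Ld/2}\|v\|_1$.
\end{proof}

\subsubsection{End of the proof}

Let $w_0=\log f_0$ and choose $L$ with $2^{Ld}\log n\asymp n\epsilon_n^2$. Then $L\asymp\log n$ and $2^{-L\beta}\le C\epsilon_n$. In case (U) we also have
\begin{equation}\label{eq:LU}
2^{2L(\beta+s)}\asymp n\log n,\qquad\delta_L\asymp\epsilon_n .
\end{equation}
In case (A), outside an event of prior probability $e^{-n}$, we have $|\zeta_{lk}|\le nl$ for all $l>L$ and all $k$. Then $\|Z-Q_lZ\|_\infty\le1/n$ for all $l\ge L$, when $n$ is large.

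\paragraph{Prior mass.} Take $J=L$. In case (U), apply Lemma \ref{lem:two}(a) with $u=Q_Lw_0$. In case (A), apply it conditionally on $Z$ with $u=Q_L(w_0-Z)$, on the event above intersected with $\{\|Z\|_\infty\le C\}$. With \eqref{eq:approx} we obtain
$$\Pi\big(\|\log g-w_0\|_\infty\le C\epsilon_n\big)\ge e^{-Cn\epsilon_n^2}.$$
On this set $K(f_0,g)$ and $F_0(\log^2(f_0/g))$ are $O(\epsilon_n^2)$, which proves the first claim. By Jensen's and Chebyshev's inequalities \cite[Lemma 8.1]{GGV}, with probability tending to one,
\begin{equation}\label{eq:evid}
\int\prod_i\frac g{f_0}(X_i)\,d\Pi(g)\ge e^{-C_0n\epsilon_n^2}.
\end{equation}
Sets of prior mass at most $e^{-(C_0+1)n\epsilon_n^2}$ are therefore negligible for the posterior. So we may assume that $J\le L'=L+C_1$, for a large constant $C_1$, and in case (A) that $\|Z-Q_{L'}Z\|_\infty\le1/n$.

\paragraph{Upper bound on the likelihood.} Write $\log g=v+z$ with $v\in V_{L'}$, where $z=Z-Q_{L'}Z$ in case (A) and $z=\delta_J\chi_J$ in case (U). Let $K=K(f_0,g)$. By \eqref{eq:Lambda},
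$$\|\log g-w_0\|_1\le C(\sqrt K+K).$$
In case (U) we claim that
\begin{equation}\label{eq:delta}
\delta_J\le C\|\log g-w_0\|_1 .
\end{equation}
Indeed $\int\chi_J(\log g-w_0)=\delta_J\|\chi\|_2^2+O(2^{-J^2\beta})$, which proves the claim for $J$ larger than a constant. For each of the remaining values $j$, the set $V_j+\delta_j\chi_j$ is closed in $L_1$. It does not contain the continuous function $w_0$, because its elements have jumps. Hence \eqref{eq:delta} holds for these values too.

By Chebyshev's inequality, with probability tending to one,
$$|(P_n-F_0)(w_0-Q_{L'}w_0)|\le\epsilon_n^2,\qquad\max_{j\le L'}|(P_n-F_0)(\chi_j)|\le\epsilon_n .$$
We apply Lemma \ref{lem:two}(b) to $v-Q_{L'}w_0$. Simultaneously for all $g$ under consideration, we get
$$P_n\Big(\log\frac g{f_0}\Big)\le-K+C\epsilon_n\big(\sqrt K+K+\epsilon_n\big)\le-\frac K2+C\epsilon_n^2 .$$
Together with \eqref{eq:evid}, this proves the theorem. \qed

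\medskip
In case (U), \eqref{eq:LU} and \eqref{eq:delta} now show that the posterior concentrates on $\{\delta_J\le C\delta_L\}$. Since also $J\le L'$, there is a constant $C_2$ such that
\begin{equation}\label{eq:J}
\Pi\big(|J-L|\le C_2\,\big|\,X^n\big)\to1\quad\text{in probability}.
\end{equation}

\subsection{Proof of Theorem \ref{th:bvm}}

Let $\ell_n(W)$ be the log-likelihood of $e^W/\int e^W$. For bounded $u$,
\begin{equation}\label{eq:tilt}
\ell_n(W+u)-\ell_n(W)=nP_n(u)-n\log G(e^u).
\end{equation}
We use the Laplace transform method of \cite{RR,CR} in the following form.

\begin{lemma}\label{lem:tilt}
Let $\varphi=\varphi_{n,J}$ be uniformly bounded functions. Suppose that for each $t\in\mathbb R$ the conditional prior laws of $W+t\varphi/\rn$ and $W$ given $J$ have a density ratio tending to 1 uniformly. Then $S_n=\rn(P_n-G)(\varphi)$ has posterior exponential moments of every order, bounded uniformly in the data for large $n$. If moreover $\Var_g\varphi\to\sigma^2$ under the posterior, then the posterior law of $S_n$ converges weakly to $\mathcal N(0,\sigma^2)$, in probability.
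\end{lemma}

\begin{proof}
By \eqref{eq:tilt}, a Taylor expansion and a change of variables,
$$\E^\Pi\big[\exp\big(tS_n-t^2\Var_g(\varphi)/2\big)\,\big|\,X^n\big]=1+o(1),$$
uniformly in the data. The variance is bounded, which gives the first claim. The resulting uniform integrability allows us to replace the variance by $\sigma^2$, so the posterior Laplace transform of $S_n$ converges to $e^{t^2\sigma^2/2}$.
\end{proof}

\paragraph{Case (A).} We may assume $d/2<s<r$. Let $J_n=\lfloor\frac12\sqrt{\log_2n}\rfloor$ and $\varphi=Q_{\max(J,J_n)}\psi$. The coefficients of $\psi$ have $\ell_1$-norm at most $C\sum_l2^{l(d/2-s)}<\infty$. We realize the translation by $t\varphi/\rn$ on the $\xi_{lk}$ if $J\ge J_n$, and on the $\zeta_{lk}$ otherwise. Since $2^{J_n^2}\le n^{1/4}$, the density ratio is $\exp(O(n^{-1/4}))$. So Lemma \ref{lem:tilt} applies.

We next show that $\rn(P_n-G)(\psi-\varphi)$ tends to zero under the posterior, whatever the data. Fix $l>J_n$ with $\Delta_l\psi\ne0$, and let
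$$u=\pm(H_l/n)^{1/2}\,\Delta_l\psi/\|\Delta_l\psi\|_\infty .$$
Denote by $W^{(j)}$ the process $W$ with $J=j$. For $j<l$, the increment $W^{(l)}-W^{(j)}$ is independent of $W^{(j)}$. Changing $W$ by at most $1/n$ in uniform norm changes $\ell_n$ by at most 2. So Lemma \ref{lem:two}(a) gives, for prior expectations,
$$\E\,e^{\ell_n(W^{(j)}+u)}\le e^{CH_l}\,\E\,e^{\ell_n(W^{(l)})}.$$
We multiply by $\pi_j$ and sum over $j<l$. The marginal likelihood is at least $\pi_l\,\E\,e^{\ell_n(W^{(l)})}$, and $\pi_l\ge e^{-CH_l}$. Hence
$$\E^\Pi\big[\mathbf 1_{\{J<l\}}\,e^{\ell_n(W+u)-\ell_n(W)}\,\big|\,X^n\big]\le e^{CH_l}.$$
By \eqref{eq:tilt} and Hoeffding's lemma, the exponent is at least $n(P_n-G)(u)-H_l/2$. Markov's inequality, used for both signs, yields
$$\Pi\Big(J<l,\ \rn\,|(P_n-G)(\Delta_l\psi)|>CH_l^{1/2}2^{-ls}\,\Big|\,X^n\Big)\le2e^{-H_l}.$$
Both $\sum_{l>J_n}e^{-H_l}$ and $\sum_{l>J_n}H_l^{1/2}2^{-ls}$ tend to zero, the latter because $s>d/2$ and $J_n/\log\log n\to\infty$. This proves our claim on $\psi-\varphi$.

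It follows from the first part of Lemma \ref{lem:tilt} that $G(\psi)-P_n(\psi)\to0$ under the posterior. The same is true of $\psi^2$, which belongs to $\CC^s$. As $\|\varphi-\psi\|_\infty\to0$, we get $\Var_g\varphi\to\Var_{f_0}\psi$. The second part of the lemma completes the proof in this case.

\paragraph{Case (U).} By Theorem \ref{th:rate} and \eqref{eq:J}, we may work on the event where $J=j$ with $|j-L|\le C_2$, and $K(f_0,g)\le C\epsilon_n^2$. For such $j$, let $\varphi$ be the projection of $\psi$ on $V_j$ in $L_2(f_0)$. For other values of $J$, let $\varphi=0$. This projection acts cell by cell, and $f_0$ is bounded above and below, so it is bounded on $L_\infty$ uniformly in $j$. Thus $\bar\psi_j=\psi-\varphi$ satisfies $\|\bar\psi_j\|_\infty\le C2^{-js}$.

The coefficients of $\varphi$ have $\ell_1$-norm $O(2^{jd/2})=o(\rn)$. Also $\Var_g\varphi\to\Var_{f_0}\psi$, because $\|g-f_0\|_1\to0$. So Lemma \ref{lem:tilt} applies. Since $F_0(\bar\psi_j)=0$, we have $P_n(\bar\psi_j)=o_P(n^{-1/2})$ for each of the boundedly many values of $j$. It remains to prove that $G(\bar\psi_j)=o(n^{-1/2})$.

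Write $g=e^{v+z}$ with $v\in V_j$ and $z=\delta_j\chi_j$. Then $\int e^v\le e$. We also have $\|v\|_1\le C$, so that $|\nabla v|\le C2^{j(d+1)}$ inside each cell. As $j\asymp\log n$, the oscillations of $v$ and $\bar\psi_j$ on a dyadic cube of side $2^{-j^2}$ are $O(1/n)$. On all these cubes $e^z$ has the same average $\lambda_j\le e$. Therefore
$$G(\bar\psi_j)=\lambda_j\int e^v\bar\psi_j+O(1/n).$$
Let $u=v-Q_jw_0\in V_j$. By \eqref{eq:approx}, $|e^v-f_0e^u|\le C2^{-j\beta}e^v$, so
$$\int e^v\bar\psi_j=F_0(e^u\bar\psi_j)+O(2^{-j(\beta+s)}).$$
The last term is $o(n^{-1/2})$ by \eqref{eq:LU}. If $r=1$, then $e^u\in V_j$ and $F_0(e^u\bar\psi_j)=0$. In general $u$ differs from $\log(g/f_0)$ by $O(\epsilon_n)$ in uniform norm. By orthogonality and \eqref{eq:Lambda},
$$|F_0(e^u\bar\psi_j)|=|F_0(\Lambda(u)\bar\psi_j)|\le C2^{-js}\epsilon_n^2 .$$
Up to logarithms, this is $n^{-1+(d-s)/(2\beta+2s)}$, which is $o(n^{-1/2})$ when $\beta+2s>d$. \qed

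\subsection{Proof of Theorem \ref{th:est}}

Let $x_l=\|\Delta_lf_0\|_2^2=\E T_l$. The variance formula for $U$-statistics gives $\Var T_l\le C(x_l/n+2^{ld}/n^2)$. Hence
$$\Pp\big(|T_l-x_l|>(x_l+t_l)/4\big)\le C\big(l^42^{-2ls}+l^82^{l(d-4s)}\big).$$
These bounds are summable because $s>d/4$. So, with probability tending to one, for all $l>J_n$,
\begin{equation}\label{eq:test}
T_l\le t_l\ \Rightarrow\ x_l\le2t_l,\qquad T_l>t_l\ \Rightarrow\ x_l>t_l/2 .
\end{equation}

\paragraph{Proof of (i).} For the histogram, the difference from $P_n(\psi)$ is exponentially small. For $\tilde f_n$, on the event \eqref{eq:test},
$$\Big|P_n(\psi)-\int\psi\tilde f_n\Big|=\Big|\sum_{l>\hat L}P_n(\Delta_l\psi)\Big|\le\sum_{l>J_n}|(P_n-F_0)(\Delta_l\psi)|+C\sum_{l>J_n}t_l^{1/2}2^{-ls}.$$
The first sum has expectation $O(2^{-J_ns}/\rn)$, and the second is $O(1/(J_n\rn))$.

\paragraph{Proof of (ii).} We have $x_l\le C2^{-2l\beta}$. So \eqref{eq:test} implies $\hat L\le L$, for a deterministic $L$ with $2^{2L(\beta+s)}\asymp n\log^4n$. Since $2s\le d$,
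$$\|\tilde f_n-f_0\|_2^2\le\sum_{l\le L}\sum_k\big((P_n-F_0)(\phi_{lk})\big)^2+2\sum_{J_n<l\le L}t_l+C2^{-2L\beta}=O_P(2^{Ld}/n).$$
By Lemma \ref{lem:two}(b), duality and \eqref{eq:approx}, with probability tending to one,
$$\|\tilde f_n-f_0\|_\infty\le C(2^{Ld}\log n/n)^{1/2}+C2^{-J_n\beta}\to0 .$$
Then $\hat f_n=\tilde f_n$ is bounded away from zero, and $K(f_0,\hat f_n)\le C\|\tilde f_n-f_0\|_2^2$.

\paragraph{Proof of (iii).} The derivation of \eqref{eq:hyp} in Section \ref{sec:baire}, and Steps 1 and 2 of the proof of Proposition \ref{prop}, use only that $\Pi_n(\cdot|X^n)$ is a Markov kernel with values in the densities. They therefore apply to the point mass at $g_n$. By \eqref{eq:step1} and \eqref{eq:step2}, $h^2(f_0,g_n)\ge c_1D/n$ with probability at least $1-8p$ when $\om$ is random. The same then holds under some $f_\om\in\HH_\beta(R)$. Since $h^2(f_0,f_\om)\le a^2=o(D/n)$, the result follows. \qed

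\end{document}
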